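\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\Reach}{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that homotopy height is in NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Homotopy Height} problem asks whether one boundary of an
edge-weighted annulus can be deformed into the other through curves of length
at most $L$. Chambers, de Mesmay and Ophelders proved that some optimal
homotopy has $O(mn)$ moves, where $n$ and $m$ count the faces and the edges, so
that the problem is in \NP. Their proof applies a series of surgeries to the
output of two theorems from Riemannian geometry, which make an optimal homotopy
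first an isotopy and then monotone.

We give a short, self-contained proof of the same result, with at most
$2mn+m+n$ moves. The two geometric theorems are replaced by a parity count and
an induction on zigzags. The surgeries are replaced by one identity between
closed walks.
\end{abstract}

\section{Introduction}

A homotopy deforms one closed curve on a surface into another, and its
\emph{height} is the length of the longest curve that appears on the way. This
article deals with the discrete version of this notion. The surface is an
annulus described by an edge-weighted graph, the curves are closed walks, and a
homotopy is a sequence of local moves: a \emph{flip} carries the walk across a
face, and a \emph{spike} or \emph{unspike} inserts or removes an edge traversed
back and forth. (Section~\ref{S:prelim} has the formal definitions.) The
\textsc{Homotopy Height} problem is to decide whether the two boundaries are
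joined by a homotopy of height at most $L$.

It is not clear at first that a positive answer has a short certificate. A
homotopy may return to the same face many times, and since the weights are
written in binary, its curves may have exponentially many edges. Chambers,
de Mesmay and Ophelders~\cite{CMO} showed that neither behavior is ever
necessary, and hence that the problem is in \NP.

\subsection{Our results}

We reprove the main theorem of~\cite{CMO}: in an annulus with $n$ faces and $m$
edges, some homotopy of minimum height has $O(mn)$ moves
(Theorem~\ref{T:NP}). Our bound is $2mn+m+n$, compared with $8m(n+1)+n$
in~\cite{CMO}.

The original proof has three layers. An optimal homotopy is turned into an
isotopy by a theorem of G.~Chambers and Liokumovich~\cite{CL}, and then into a
monotone isotopy by a theorem of E.~Chambers, G.~Chambers, de Mesmay, Ophelders
and Rotman~\cite{CCMOR}. Both theorems are Riemannian, and~\cite{CMO} uses
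discrete analogues of them. Finally, the spikes are bounded by means of a system
of reduction rules and two surgeries on the embedded curves.

We assume neither theorem, and we use only textbook facts about curves and
graphs. The main saving comes from asking for less. We control lengths only at
the flips, we let the intermediate curves cross themselves, and instead of
monotonicity we only require that no face be flipped twice. Then there is no
need to interpolate between curves or to keep a family of curves disjoint, and
each layer becomes short.
\begin{enumerate}
\item A count modulo $2$ turns a homotopy into a \emph{zigzag}, a sequence of
annuli each of which can be swept without repeating a face
(Lemma~\ref{L:zigzag}).
\item Reversing the turns of a zigzag, all at once, removes two of its annuli
(Lemma~\ref{L:sweep}).
\item One identity, which deletes two edges from a closed walk, bounds the
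number of spikes (Lemmas~\ref{L:identity} and~\ref{L:strand}).
\end{enumerate}
The third step needs no embedded curves. For a reader who grants monotonicity,
as~\cite{CMO} does, Section~\ref{S:NP} is the entire proof.

\subsection{Related work}

The height of a discrete homotopy was studied by E.~Chambers and
Letscher~\cite{ChLe} and, in another language, by Brightwell and
Winkler~\cite{BW}. Har-Peled, Nayyeri, Salavatipour and
Sidiropoulos~\cite{HNSS} gave an $O(\log n)$-approximation and pointed out that
membership in \NP\ was open. Later work relates the parameter to graph
drawing~\cite{BCEMO}, and Ophelders and Parsa~\cite{OP} compute it in polynomial
time for duals of unit-weight trees. They also bound the number of moves in
terms of the height, which is enough for unit weights but not for binary ones.

Our first two steps owe much to the proofs that they replace. The idea of
applying a parity argument to the connected smoothings of a curve is due
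to~\cite{CL}, where it takes the form of the handshaking lemma in a graph of
smoothings. We recast it as the invariance of Kauffman's bracket~\cite{K}
modulo~$2$; a bracket modulo $2$ restricted to connected smoothings also appears
in work of Manturov~\cite{M}. Retracting a homotopy onto a shortest curve is an
idea of G.~Chambers and Rotman~\cite{CR}, used in both~\cite{CCMOR}
and~\cite{CMO}. Zigzags come from~\cite{CCMOR}, and Lemma~\ref{L:uncross} is a
version of the lemma there that gives two shortest curves the ``simple
intersection property''. That paper modifies a zigzag two or three pieces at a
time. To our knowledge, the simultaneous reversal in Lemma~\ref{L:sweep} and the
argument of Section~\ref{S:NP} are new.

\subsection{Relations to graph searching and width parameters}

As explained in~\cite{CMO}, sweeping an annulus resembles searching a graph,
where membership in \NP\ also follows from a monotonicity theorem~\cite{L,BS}.
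There, a monotone strategy is described by an ordering of the edges. Here an
ordering of the faces does not determine the curves, which is why the spikes
need a separate argument. The count that concludes it, of a sequence that rises
and then falls, is in the spirit of the typical sequences used by Bodlaender and
Kloks~\cite{BK} for pathwidth.

\paragraph*{Outline of the paper.}
Section~\ref{S:prelim} sets up the primal and dual models.
Section~\ref{S:parity} produces a zigzag, and Section~\ref{S:retractions} turns
it into a homotopy that flips no face twice. Section~\ref{S:NP} bounds the
spikes and proves the theorem.

\section{Preliminaries}\label{S:prelim}

\paragraph{Walks and homotopies.}
Let $G$ be a connected graph embedded in the sphere, with $m$ edges of
non-negative weight. Choose two faces and remove an open disk from the interior
of each. This leaves an annulus $A$. The boundary walks of the two chosen faces,
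oriented so as to be homotopic in $A$, are $\gamma_0$ and $\gamma_1$; they need
not be simple or disjoint. From now on, \emph{face} means one of the $n$ other
faces.

We write a closed walk as a cyclic word of directed edges, with $\bar e$ for the
reverse of $e$. Its \emphdef{length} $\ell$ is its total weight, with
multiplicity. A \emphdef{spike} inserts $e\bar e$ at some position of the walk,
and an \emphdef{unspike} deletes such a pair. A \emphdef{flip} of a face
replaces a subwalk $p$ by a walk $q$ such that $p\bar q$ goes once around the
boundary of the face; $p$ or $q$ may be empty. A \emphdef{homotopy} from
$\gamma_0$ to $\gamma_1$ is a sequence of these \emphdef{moves}, and its
\emphdef{height} is the largest length of a walk in it. Only finitely many
lengths lie below any given bound, so all the minima taken in this article
exist.

We write $c\simeq c'$ if two closed walks are freely homotopic in the graph $G$
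itself. If they are not contractible, they then have the same cyclic reduction.
So we can pass from $c$ to $c'$ by unspikes followed by spikes, and the length
never exceeds $\max(\ell(c),\ell(c'))$.

\paragraph{The cross-metric view.}
Following~\cite{CE,CMO}, we also draw curves transversally to the dual graph
$G^*$. Let $V$ be the set of the $n$ \emphdef{dual vertices}, one in each face;
dual edges that enter the two chosen faces end on $\partial A$. Curves avoid $V$
and are in general position with $G^*$, with themselves and with each other.
After cutting and pasting, we restore general position by a small perturbation.
The length of a curve is the total weight of its crossings with $G^*$. Since
$A\setminus V$ deformation retracts to $G$, a closed curve is homotopic in
$A\setminus V$ to the walk that lists these crossings, and this walk has the
same length. We identify $\gamma_0$ and $\gamma_1$ with the two boundary circles
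of $A$.

In this view, a flip at $v\in V$ is a pair of closed curves $(xp,xq)$, where the
arcs $p$ and $q$ bound a small disk around $v$ that meets the path $x$ only at
its ends. The disk can be shrunk at will without changing the two lengths.

\paragraph{Chains, sweeps and zigzags.}
Fix a number $L\ge\max(\ell(\gamma_0),\ell(\gamma_1))$. A flip is
\emphdef{short} if both of its curves have length at most $L$. A
\emphdef{chain} in an annulus $N\subseteq A$ is a finite sequence of closed
curves in $N$ such that any two consecutive ones are homotopic in $N\setminus V$
or form a short flip in $N$. Note that only the curves involved in flips have a
length constraint. A homotopy of height at most $L$ gives a chain in $A$ from
$\gamma_0$ to $\gamma_1$.

A \emphdef{ring} is $\gamma_0$, $\gamma_1$, or a non-contractible simple closed
curve in the interior of $A$, oriented like $\gamma_0$. Two disjoint rings $X$
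and $Y$ bound a closed annulus $A(X,Y)$. We set $R(Y)=A(\gamma_0,Y)$, and write
$X<Y$ if $X$ is disjoint from $Y$ and lies in $R(Y)$. Exchanging the roles of
$\gamma_0$ and $\gamma_1$ reverses this order, and turns every statement below
into its \emph{mirror image}.

A \emphdef{sweep} of $A(X,Y)$ is a chain in this annulus from $X$ to $Y$ that
flips no dual vertex twice. If there is one, the annulus is \emphdef{sweepable}.
This does not depend on the direction. An annulus without dual vertices is
sweepable, and if $X<Y<Z$, then sweeps of $A(X,Y)$ and $A(Y,Z)$ concatenate to a
sweep of $A(X,Z)$. A \emphdef{zigzag} is a sequence of rings in which any two
consecutive ones are disjoint and bound a sweepable annulus.

\section{Smoothings and zigzags}\label{S:parity}

We use one classical fact (see for example~\cite[Section~2]{CL}). Two homotopic
closed curves in general position on a surface are related by ambient isotopies
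and three local moves, each performed in a disk: creating or removing a curl,
creating or removing a bigon, and sliding an arc over a crossing.

\begin{lemma}\label{L:zigzag}
If there is a homotopy of height at most $L$ from $\gamma_0$ to $\gamma_1$, then
there is a zigzag from $\gamma_0$ to $\gamma_1$.
\end{lemma}

\begin{proof}
Let $\Reach$ be the set of rings that can be reached from $\gamma_0$ by a
zigzag. For simple closed curves in the interior of $A$, membership in $\Reach$
is invariant under two operations.
\begin{enumerate}
\item[(i)] \emph{Isotopy in $A\setminus V$.} Cut the isotopy into short time
intervals. The first and last curves of an interval lie inside a thin annulus
without dual vertices, so each of them bounds a sweepable annulus with the same
boundary of that thin annulus.
\item[(ii)] \emph{A short flip between two simple curves.} A thin neighborhood
of the two curves and the disk between them is an annulus swept by this one
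flip. Its boundaries are isotopic in $A\setminus V$ to the two curves.
\end{enumerate}

Let $c$ be a finite union of unoriented closed curves in the interior of $A$.
Each crossing of $c$ can be resolved in two ways, and a \emph{smoothing} of $c$
is a choice of one resolution at every crossing. Let
$\varphi(c)\in\mathbb Z/2$ be the parity of the number of smoothings that yield
a single curve belonging to $\Reach$. By~(i), $\varphi$ is well defined and
invariant under isotopies of $A\setminus V$. It satisfies
$\varphi(c)=\varphi(c')+\varphi(c'')$, where $c'$ and $c''$ are the two
resolutions of any one crossing, and it vanishes if $c$ includes a small circle
without crossings. These rules make $\varphi$ invariant under the three local
moves in $A\setminus V$.
\begin{itemize}
\item One resolution of a curl removes it, and the other creates a small circle.
\item Of the four resolutions of a bigon, one pulls the two arcs apart, one
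creates a small circle, and the other two are isotopic and cancel modulo $2$.
\item When an arc slides over a crossing, resolve that crossing. For one
resolution the pictures before and after are isotopic. For the other they differ
by two bigon moves.
\end{itemize}
Hence $\varphi$ takes the same value on curves that are homotopic in
$A\setminus V$.

It also takes the same value on the two curves of a short flip $(xp,xq)$. All
their crossings lie on $x$, so their smoothings correspond bijectively.
Smoothing does not change lengths, so corresponding connected smoothings form a
short flip, and~(ii) applies.

Thus $\varphi$ is constant along the chain given by the homotopy, which we push
into the interior of $A$. It equals $1$ on the first curve, a parallel copy of
$\gamma_0$. So it equals $1$ on the last, a parallel copy of $\gamma_1$, which
is its own only smoothing. That copy lies in $\Reach$, and therefore so does
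$\gamma_1$.
\end{proof}

\section{Retractions and straightening zigzags}\label{S:retractions}

A ring is \emphdef{shortest} in an annulus $N=A(X,Y)$ if it has minimum length
among the non-contractible simple closed curves in $N$. Curves can be pushed off
$\partial N$ at no cost, so there is a shortest ring in the interior of $N$.

\begin{lemma}\label{L:shortcut}
Suppose that $Y$ is shortest in $N=A(X,Y)$. Let $a$ be a path in $N$ with both
ends on $Y$, and let $b$ be the path along $Y$, without backtracking, that is
homotopic to $a$ in $N$. Then $\ell(b)\le\ell(a)$.
\end{lemma}

\begin{proof}
A closed curve that winds $j$ times around $N$ has length at least $j\,\ell(Y)$.
Indeed, resolving its crossings consistently with its orientation gives disjoint
simple closed curves, each winding at most once, so at least $j$ of them are
non-contractible. Now continue $b$ along $Y$ by a path $b'$ until it closes up,
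after $j$ turns in all. Then
$\ell(a)+\ell(b')\ge j\,\ell(Y)=\ell(b)+\ell(b')$.
\end{proof}

\begin{lemma}\label{L:retract}
Let $X<Y<W$ and $X<Z\le W$ be rings. Suppose that $Y$ is shortest in $A(X,Y)$,
that $A(X,Z)$ is sweepable, and that every dual vertex of $R(W)$ lies in
$R(Y)\cup R(Z)$. Then $A(Y,W)$ is sweepable.
\end{lemma}

\begin{proof}
Let $U$ be the set of dual vertices in $A(Y,W)$, and let
$\rho\colon A(X,W)\to A(Y,W)$ be a retraction that collapses $A(X,Y)$ onto $Y$.
Take a sweep of $A(X,Z)$, put $Y$ at its beginning, and put $W$ at its end.
There is no point of $U$ between $X$ and $Y$, or between $Z$ and $W$. So except
at the flips of vertices of $U$, consecutive curves are homotopic in
$A(X,W)\setminus U$, and their images under $\rho$ are homotopic in
$A(Y,W)\setminus V$.

Consider a flip $(xp,xq)$ at a vertex of $U$, with its disk shrunk to miss $Y$.
Obtain $x'$ from $x$ by replacing every maximal subpath in $A(X,Y)$ with the
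homotopic path along $Y$ without backtracking. Then $x'$ is homotopic to
$\rho(x)$ in $A(Y,W)\setminus V$, and $\ell(x')\le\ell(x)$ by
Lemma~\ref{L:shortcut}. So $(x'p,x'q)$ is a short flip. Using these flips, and
the images under $\rho$ of the other curves, we get a sweep of $A(Y,W)$.
\end{proof}

The case $Z=W$ reads as follows.
\begin{equation}\label{E:cut}\tag{$*$}
\text{If $X<Y<W$, $A(X,W)$ is sweepable and $Y$ is shortest in $A(X,Y)$, then
$A(Y,W)$ is sweepable.}
\end{equation}
When $Y$ and $Z$ cross, a suitable $W$ is supplied by the next lemma.

\begin{lemma}\label{L:uncross}
Let $X<Y<\gamma_1$ and $X<X'$ be rings, with $Y$ shortest in $A(X,Y)$. Among the
shortest rings in the interior of $A(X,X')$, let $Z$ have the fewest crossings
with $Y$. Then there is a ring $W$ with $Y<W$ and $Z<W$ such that every dual
vertex of $R(W)$ lies in $R(Y)\cup R(Z)$.
\end{lemma}

\begin{proof}
It is enough to show that $R(Y)\cap R(Z)$ is connected. Indeed, after capping
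off $\gamma_0$ we then have two disks with connected intersection. By the
Mayer--Vietoris sequence their union has no holes, and we let $W$ run just
outside it.

Suppose that some component $K$ of $R(Y)\cap R(Z)$ does not contain $R(X)$. The
arcs of $Z$ in $R(Y)$ cut $R(Y)$ into pieces arranged in a tree. One piece is
$K$ and another contains $R(X)$. Hence some arc $z$ of $Z$ on the boundary of
$K$ cuts off from $R(Y)$ a disk that contains $K$ and misses $R(X)$. This disk
is bounded by $z$ and an arc $y'\supseteq K\cap Y$ of $Y$, and
$\ell(y')\le\ell(z)$ by Lemma~\ref{L:shortcut}. In the same way, some arc $y$ of
$Y$ on the boundary of $K$ cuts off from $R(Z)$ a disk bounded by $y$ and an arc
$z'\supseteq K\cap Z$ of $Z$. Since $y\subseteq y'$ and $z\subseteq z'$,
\[
\ell(y)\le\ell(y')\le\ell(z)\le\ell(z').
\]
Replace $z'$ in $Z$ by a copy of $y$ pushed slightly out of $R(Y)$. The result
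is a ring in the interior of $A(X,X')$ that is no longer than $Z$. At each end
of $y$, the branch of $Z$ that enters $R(Y)$ is a side of $K$, so it has been
discarded. The new ring has therefore lost these two crossings with $Y$ and
gained none, contrary to the choice of $Z$.
\end{proof}

\begin{lemma}\label{L:sweep}
If there is a zigzag from $\gamma_0$ to $\gamma_1$, then $A$ is sweepable.
\end{lemma}

\begin{proof}
Take a zigzag $\gamma_0=X_0,\dots,X_k=\gamma_1$ with $k$ minimum. Its other
rings lie in the interior of $A$. Two consecutive steps in the same direction
could be merged, so $k$ is odd and
\[
X_0<X_1>X_2<X_3>\dots>X_{k-1}<X_k .
\]
Suppose that $k\ge3$. For $i=2,\dots,k-1$ in turn, choose a shortest ring $Y_i$
in the interior of $A(X_{i-1},X_i)$, with as few crossings with $Y_{i-1}$ as
possible when $i>2$. By~\eqref{E:cut} and its mirror image, $A(X_{i-1},Y_i)$ and
$A(Y_i,X_i)$ are both sweepable.

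We now reverse the turn at $X_i$, for every $i$ with $2\le i\le k-2$. If $i$ is
even, then $X_i<Y_i$ and $X_i<Y_{i+1}$. Lemma~\ref{L:uncross} gives a ring $W_i$
with $Y_i<W_i$ and $Y_{i+1}<W_i$. Apply Lemma~\ref{L:retract} with $X=X_i$ and
$W=W_i$, once with $(Y,Z)=(Y_i,Y_{i+1})$ and once with these two exchanged. It
shows that $A(Y_i,W_i)$ and $A(Y_{i+1},W_i)$ are sweepable. If $i$ is odd, the
mirror argument gives the same conclusion with $W_i<Y_i$ and $W_i<Y_{i+1}$.

At the end of the zigzag we have $X_{k-1}<Y_{k-1}<X_k$, because $X_k=\gamma_1$.
So $A(Y_{k-1},X_k)$ is sweepable by~\eqref{E:cut}. At the beginning we have
$X_0<Y_2<X_1$, so $A(X_0,Y_2)$ is sweepable by the mirror image
of~\eqref{E:cut}. Altogether we obtain the zigzag
\[
X_0<Y_2<W_2>Y_3>W_3<Y_4<\dots<Y_{k-1}<X_k .
\]
Each $Y_i$ lies between its two neighbors and can be dropped. What remains is a
zigzag with $k-2$ steps, a contradiction. Hence $k=1$.
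\end{proof}

\section{Counting spikes and membership in NP}\label{S:NP}

From here on we work only with walks in $G$. The following identity deletes two
edges from a walk, and keeps the pieces between them intact.

\begin{lemma}\label{L:identity}
Let $c=e\,P\,\bar e\,Q\,\bar e\,S$ be a closed walk, and let
$c^\circ=\bar e\,S\,Q\,P$. If one of the closed subwalks $P$, $Q\bar eS$, $S$,
$P\bar eQ$ is contractible in $G$, then $c\simeq c^\circ$.
\end{lemma}

\begin{proof}
If $e$ goes from $u$ to $v$, then $S$ is a loop at $u$, $Q$ goes from $u$ to
$v$, and $P$ is a loop at $v$. So $c^\circ$ is a closed walk. A cyclic shift of
a contractible closed walk is contractible. In the four cases, both $c$ and
$c^\circ$ therefore reduce to $Q\bar eS$, to $P$, to $P\bar eQ$, and to $S$,
respectively.
\end{proof}

The four subwalks in the lemma are exactly those that run between the displayed
$e$ and one of the two displayed copies of $\bar e$.

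\paragraph{A minimal homotopy.}
A \emphdef{flip sequence} is a list $(c_1,c_1'),\dots,(c_k,c_k')$ of short flips
of closed walks, at distinct faces, such that
\[
\gamma_0\simeq c_1,\qquad c_i'\simeq c_{i+1}\quad(1\le i<k),\qquad
c_k'\simeq\gamma_1 .
\]
A sweep of $A$ gives one, by replacing curves with their walks. Suppose that a
flip sequence exists, and choose one whose walks have the fewest edges in total.
Realize each relation $\simeq$ above by unspikes followed by spikes. This gives
a homotopy $h$ of height at most $L$, with at most $n$ flips.

Every move of $h$ deletes or creates some letters of the current word and leaves
the others in place. A \emphdef{strand} is one letter, followed from its birth
to its death; the letters of $\gamma_0$ are born at the start, and those of
$\gamma_1$ die at the end. Two strands are \emphdef{linked} if they are born in
the same spike or die in the same unspike. The \emphdef{duration}
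$d(s)\in\{0,\dots,n\}$ of a strand $s$ is the number of flips that it survives,
that is, that take place strictly between its birth and its death.

\begin{lemma}\label{L:strand}
A strand of $h$ that is born in a spike and dies in an unspike is linked to a
strand of smaller duration.
\end{lemma}

\begin{proof}
Let the strand $s$ be a copy of $e$, born together with $t$ and dying together
with $r$. Both $t$ and $r$ are copies of $\bar e$. In $h$ there is a flip
between any spike and any later unspike, so $s$ survives at least one flip. Say
that it survives flips $i$ through $j$. Suppose that $d(t)\ge d(s)$ and
$d(r)\ge d(s)$. Then $t$ and $r$ also survive these flips.

The strands $s$ and $t$ are adjacent at birth, and no flip occurs from then
until $c_i$. So in $c_i$, one of the two subwalks between $s$ and $t$ is
contractible in $G$. Likewise, in $c_j'$, one of the two subwalks between $s$
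and $r$ is contractible in $G$. We modify the part of $h$ from $c_i$ to $c_j'$.

If $r\ne t$, write each walk in this part as $c=e\,P\,\bar e\,Q\,\bar e\,S$,
where the displayed letters are the three strands. Every move takes place within
$P$, $Q$ or $S$. Replace each $c$ by $c^\circ$. The moves remain valid, and no
length increases. By Lemma~\ref{L:identity}, the first and last walks are
unchanged up to $\simeq$.

If $r=t$, write each walk as $e\,P\,\bar e\,S$. One of $P$ and $S$ is
contractible in $G$ at the beginning, and one is at the end. It is the same one
both times: the moves preserve the homotopy classes of $P$ and $S$ in $A$, and
these are not both trivial since $\gamma_0$ is not contractible. Keep only the
other of the two subwalks, with the moves made in it. Again no length increases,
and the first and last walks are unchanged up to $\simeq$.

In both cases we obtain a flip sequence with fewer edges, a contradiction.
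\end{proof}

\begin{theorem}\label{T:NP}
In an annulus with $n$ faces and $m$ edges, some homotopy of minimum height
between the boundaries $\gamma_0$ and $\gamma_1$ has at most $2mn+m+n$ moves.
Consequently, \textsc{Homotopy Height} is in \NP.
\end{theorem}

\begin{proof}
Let $L$ be the minimum height. By Lemmas~\ref{L:zigzag} and~\ref{L:sweep}, $A$
is sweepable, so the homotopy $h$ above exists and has minimum height.

Form a multigraph whose nodes are the strands of $h$, with one link for each
spike and each unspike. Every node has degree at most two. There is no cycle,
since a strand of minimum duration on it would contradict
Lemma~\ref{L:strand}. So the components are paths, possibly with a single node.

Each path accounts for exactly two births or deaths that happen on $\gamma_0$,
on $\gamma_1$ or in a flip. No face is flipped twice, so the number of such
events is at most the total number of edges on $\gamma_0$, $\gamma_1$ and the
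boundaries of the faces, which is $2m$. Hence there are at most $m$ paths.

Read the durations along one path. By Lemma~\ref{L:strand}, once they fail to
increase, they decrease strictly until the end of the path. They thus form a
strictly increasing sequence followed by a strictly decreasing one, with values
in $\{0,\dots,n\}$. So the path has at most $2n+2$ strands and $2n+1$ links.
Therefore $h$ has at most $m(2n+1)$ spikes and unspikes, and at most $n$ flips.

The list of moves of $h$ certifies any valid upper bound on the minimum height.
Each move adds at most $2m$ edges, so all the walks have polynomial size. With
the weights written in binary, the moves can be checked, and the lengths
compared with the bound, in polynomial time.
\end{proof}

We never assumed that $\gamma_0$ and $\gamma_1$ are disjoint. So
Theorem~\ref{T:NP} also applies to pinched annuli, such as those produced by the
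reduction from \textsc{Homotopic Fr\'echet distance}
in~\cite[Section~6]{CMO}.

\begin{thebibliography}{99}

\bibitem{BCEMO}
T.~Biedl, E.~W. Chambers, D.~Eppstein, A.~de~Mesmay, and T.~Ophelders,
\emph{Homotopy height, grid-major height and graph-drawing height},
in Proc. Graph Drawing and Network Visualization, 2019. arXiv:1908.05706.

\bibitem{BS}
D.~Bienstock and P.~Seymour,
\emph{Monotonicity in graph searching}, J. Algorithms, 12 (1991).

\bibitem{BK}
H.~L. Bodlaender and T.~Kloks,
\emph{Efficient and constructive algorithms for the pathwidth and treewidth of
graphs}, J. Algorithms, 21 (1996).

\bibitem{BW}
G.~R. Brightwell and P.~Winkler,
\emph{Submodular percolation}, SIAM J. Discrete Math., 23 (2009).

\bibitem{CCMOR}
E.~W. Chambers, G.~R. Chambers, A.~de~Mesmay, T.~Ophelders, and R.~Rotman,
\emph{Constructing monotone homotopies and sweepouts},
J. Differential Geom., 119 (2021). arXiv:1704.06175.

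\bibitem{ChLe}
E.~W. Chambers and D.~Letscher,
\emph{On the height of a homotopy},
in Proc. Canadian Conference on Computational Geometry, 2009.

\bibitem{CMO}
E.~W. Chambers, A.~de~Mesmay, and T.~Ophelders,
\emph{On the complexity of optimal homotopies},
in Proc. ACM-SIAM Symposium on Discrete Algorithms, 2018. arXiv:1711.00788.

\bibitem{CL}
G.~R. Chambers and Y.~Liokumovich,
\emph{Converting homotopies to isotopies and dividing homotopies in half in an
effective way}, Geom. Funct. Anal., 24 (2014). arXiv:1311.0779.

\bibitem{CR}
G.~R. Chambers and R.~Rotman,
\emph{Monotone homotopies and contracting discs on Riemannian surfaces},
J. Topol. Anal., 10 (2018). arXiv:1311.2995.

\bibitem{CE}
\'E.~Colin~de~Verdi\`ere and J.~Erickson,
\emph{Tightening nonsimple paths and cycles on surfaces},
SIAM J. Comput., 39 (2010).

\bibitem{HNSS}
S.~Har-Peled, A.~Nayyeri, M.~Salavatipour, and A.~Sidiropoulos,
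\emph{How to walk your dog in the mountains with no magic leash},
Discrete Comput. Geom., 55 (2016). arXiv:1401.7042.

\bibitem{K}
L.~H. Kauffman,
\emph{State models and the Jones polynomial}, Topology, 26 (1987).

\bibitem{L}
A.~S. LaPaugh,
\emph{Recontamination does not help to search a graph}, J. ACM, 40 (1993).

\bibitem{M}
V.~O. Manturov,
\emph{On free knots and links}, 2009. arXiv:0902.0127.

\bibitem{OP}
T.~Ophelders and S.~Parsa,
\emph{Minimum height drawings of ordered trees in polynomial time: homotopy
height of tree duals},
in Proc. Symposium on Computational Geometry, 2022. arXiv:2203.08364.

\end{thebibliography}
\end{document}
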